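\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\surp}{sp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}

\title[MaxCut in hypergraphs: a short proof]{A short proof of nearly tight bounds for MaxCut in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colour the vertices of a $k$-uniform hypergraph with $r$ colours and count the edges on which every colour appears. The $r$-surplus is the amount by which the best colouring beats the average one. Conlon, Fox, Kwan and Sudakov conjectured that $m$ edges force $r$-surplus $\Omega(m^{2/3})$ whenever $k\geq 4$ or $r\geq 3$. Janzer and Portier proved the bound $\Omega(m^{2/3-\eps})$ for all $k$ that are large in terms of $\eps$. We give a short, self-contained proof of their theorem, which treats all $r$ at once and also yields their tight bound for linear hypergraphs. We bound the surplus from below by the expected trace norm of one random matrix, and estimate this norm from a second and a fourth moment. A further argument, not needed for these results, proves the conjecture itself for all $k\geq 7$.
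\end{abstract}

\maketitle

\section{Introduction}

A random bipartition of a graph with $m$ edges cuts $m/2$ of them on average, and the extremal MaxCut problem asks how much more can be guaranteed. Edwards \cite{Edwards} showed that the answer has order $m^{1/2}$. See \cite{JTY} for recent work on the graphs for which it is larger.

The corresponding question for hypergraphs goes back to Erd\H os and Kleitman \cite{EK}. Let $H$ be a $k$-uniform hypergraph and let $2\leq r\leq k$. We regard an \emph{$r$-cut} of $H$ as a colouring of its vertices with $r$ colours. An edge is \emph{cut} if it receives every colour, and the \emph{size} of the cut is the number of such edges. The \emph{$r$-surplus} $\surp_r(H)$ is the largest size of an $r$-cut minus the expected size of a uniformly random one.

Conlon, Fox, Kwan and Sudakov \cite{CFKS} proved that $m$ edges force $r$-surplus $\Omega(m^{5/9})$, except when $r=2$ and $k\leq 3$. They showed that suitable random hypergraphs have $r$-surplus $O(m^{2/3})$, and proposed that this is the true order.

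\begin{conjecture}[Conlon--Fox--Kwan--Sudakov \cite{CFKS}]\label{conj}
Let $2\leq r\leq k$, with $k\geq 4$ or $r\geq 3$. If $H$ is $k$-uniform and has $m$ edges, then $\surp_r(H)=\Omega(m^{2/3})$.
\end{conjecture}

R\"aty and Tomon \cite{RT} reached $m^{3/5-o(1)}$ in the cases with $r\geq k-1$. Janzer and Portier \cite{JP} then showed that, for all $r$, the exponent approaches $2/3$ as the uniformity grows.

\begin{theorem}[Janzer--Portier {\cite[Theorem 1.4]{JP}}]\label{thm:main}
Given $\eps>0$, let $k$ be sufficiently large in terms of $\eps$, and let $2\leq r\leq k$. If $H$ is $k$-uniform and has $m$ edges, then $\surp_r(H)=\Omega(m^{2/3-\eps})$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{thm:main} than that in \cite{JP}, which to our knowledge is the only earlier one. We obtain the explicit bound
\begin{equation}\label{eq:explicit}
\surp_r(H)=\Omega\big(m^{\frac23-\frac{2}{3k-6}}\big)\qquad\text{for all }k\geq 4\text{ and }2\leq r\leq k.
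\end{equation}
The proof quotes no earlier result about cuts. On the way it gives the other lower bound of \cite{JP}, which had been conjectured in \cite{RT}. A hypergraph is \emph{linear} if no two of its edges share two vertices.

\begin{theorem}[Janzer--Portier {\cite[Theorem 1.5]{JP}}]\label{thm:linear}
Let $2\leq r\leq k$, with $k\geq 4$ or $r\geq 3$. If $H$ is $k$-uniform, linear and has $m$ edges, then $\surp_r(H)=\Omega(m^{3/4})$.
\end{theorem}

Finally, replacing one combinatorial step by a spectral one removes the loss in \eqref{eq:explicit}. This result appears to be new. It is not used in the proofs of the two theorems above.

\begin{theorem}\label{thm:exact}
Conjecture \ref{conj} holds for all $k\geq 7$ and $2\leq r\leq k$.
\end{theorem}

\section{Proof ideas}

The proof in \cite{JP} reduces $r$-cuts to $2$-cuts of random non-uniform hypergraphs, with separate reductions for small and large $r$. It then builds vectors for a semidefinite program from congruence conditions on the colours. It needs a concentration inequality to control the lengths of these vectors and, for large $r$, a correlation inequality for random surjections modulo a prime. The two ideas below remove all of these steps.

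\subsection{The basics of the approach}

We colour some of the vertices at random and study a matrix that records the interaction between pairs of the remaining vertices. R\"aty and Tomon \cite{RT} bounded the surplus of $3$-uniform hypergraphs by the \emph{energy}, or trace norm, of such a matrix, and we do the same in every uniformity.

Our degree reduction (Lemmas \ref{lem:matching}--\ref{lem:regular}) adapts arguments from \cite[Section 5]{CFKS} and \cite[Section 3]{JP}. From \cite{JP} we also take the idea of expanding a Gaussian rounding to first order, the count of quadruples of edges (compare their Lemma 7.5), and the peeling argument in Lemma \ref{lem:peel} (their Lemma 7.7). We prove everything in the form in which it is used.

\subsection{First main idea: one polynomial for all $r$}

We let the colour distribution of each vertex move along a fixed generic line through the uniform distribution. The expected gain over a random cut is then a multilinear polynomial $F$ on $[-1,1]^V$, as is usual for Boolean constraints (see, e.g., \cite{Barak}). We need to know only that $F$ has no linear part, that its quadratic coefficients are negative multiples of the codegrees, and that its degree $\ell$ is at least $k-1$. After this step $r$ plays no role.

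\subsection{Second main idea: choosing the covariance matrix directly}

Take disjoint vertex sets $V_1,\dots,V_\ell$ and put random signs on $V_3,\dots,V_\ell$. The monomials of $F$ that meet every $V_i$ define a random $V_1\times V_2$ matrix $B$. We replace its nonzero singular values by $1$, use the result as the covariance between Gaussian vectors on $V_1$ and $V_2$, and substitute their sines into $F$. All variances equal $1$, so no concentration is needed. The covariance is an odd function of the signs on each part, so the other monomials of $F$ vanish to first order. What remains is the energy of $B$, which H\"older's inequality bounds from below.

\subsection{Organization of this paper}

Section \ref{sec:prelim} introduces $F$ and reduces the degrees. Section \ref{sec:energy} proves the energy bound. Section \ref{sec:fourth} estimates the energy and deduces Theorem \ref{thm:linear}, and Section \ref{sec:general} completes the proof of Theorem \ref{thm:main}. The additional argument for Theorem \ref{thm:exact} is in Section \ref{sec:exact}.

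\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.}
Fix $2\leq r\leq k$ with $k\geq 4$ or $r\geq 3$. All implicit constants depend only on $k$. Throughout, $H$ is a $k$-uniform hypergraph on $V$ with $m\geq 1$ edges, and $M=\surp_r(H)$. For $S\subseteq V$, let $d(S)$ be the number of edges containing $S$, and let $x^S=\prod_{v\in S}x_v$. We write $uv$ for an unordered pair of distinct vertices. For a real matrix $A$, we write $\|A\|_p$ for the $p$-norm of its sequence of singular values and $\|A\|$ for the largest one. Thus $\|A\|_1$ is the energy and $\|A\|_2^2=\langle A,A\rangle$, where $\langle\cdot,\cdot\rangle$ is the entrywise inner product.

\begin{lemma}\label{lem:poly}
There are an integer $\ell$ with $\max(k-1,r)\leq \ell\leq k$ and reals $c_2,\dots,c_\ell$, all depending only on $k$ and $r$, such that $c_2<0$, $c_\ell\neq 0$ and
\[
F(x):=\sum_{2\leq |S|\leq \ell}c_{|S|}\,d(S)\,x^S\leq M\qquad\text{for all }x\in[-1,1]^V.
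\]
\end{lemma}

\begin{proof}
Let $\Phi(p)$ be the probability that $k$ independent colours with distribution $p=(p_1,\dots,p_r)$ include every colour. Substitute $p_1=1-p_2-\dots-p_r$, and let $\ell\leq k$ be the degree of the resulting polynomial. It is a nonzero multiple of $p_1\cdots p_r$, so $\ell\geq r$. With $s=k-r+2$, the coefficient of $p_3\cdots p_r$ in it is
\[
\frac{k!}{s!}\big(1-p_2^s-(1-p_2)^s\big).
\]
This has degree at least $s-1$ in $p_2$, so $\ell\geq k-1$. Choose $a\in[-1,1]^r$ with $\sum a_i=0$ such that the top homogeneous part of $\Phi$ does not vanish at $(a_2,\dots,a_r)$.

Independently give each vertex $v$ colour $i$ with probability $(1+x_va_i)/r$. An edge $e$ is then cut with probability $\sum_{S\subseteq e}c_{|S|}x^S$, where
\[
c_j=\E\big[\ind_{\chi\text{ is onto}}\,a_{\chi(1)}\cdots a_{\chi(j)}\big]
\]
for a uniformly random map $\chi:[k]\to[r]$. When every $x_v$ equals $t$, this probability has degree exactly $\ell$ in $t$, by the choice of $a$. Hence $c_\ell\neq0$ and $c_j=0$ for $j>\ell$. The term $c_0$ is the probability that a uniform colouring cuts $e$, and $c_1=0$ by the symmetry of the colours. So the expected size of our cut is $c_0m+F(x)$, and $F(x)\leq M$.

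Finally, $c_2=r^{-2}(\alpha-\beta)\sum a_i^2$, where $\alpha$ and $\beta$ are the probabilities that $\chi$ is onto given $\chi(1)=\chi(2)$ and given $\chi(1)\neq\chi(2)$, respectively. The other $k-2$ values must cover $r-1$ specified colours in the first case and only $r-2$ in the second, so $\alpha<\beta$.
\end{proof}

Note that $\ell\geq 3$. By the \emph{contribution} of an edge $e$ to $F$ we mean $\sum_{S\subseteq e,\,2\leq|S|\leq\ell}c_{|S|}x^S$.

\begin{lemma}\label{lem:matching}
If weights $w_{uv}\geq 0$ satisfy $\sum_v w_{uv}\leq 1$ for every $u$, then $\sum_{uv}d(uv)w_{uv}=O(M)$.
\end{lemma}

\begin{proof}
Suppose first that $w$ is the indicator of a matching. Independently for each of its pairs, set $x_u=-x_v=\pm t$ with a random sign, and put $x=0$ elsewhere. The expected contribution of an edge containing $j$ pairs of the matching is $0$ if $j=0$, and $j|c_2|t^2+O(t^4)$ otherwise. Taking a small constant $t>0$ gives the claim.

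In general, select each pair $uv$ independently with probability $w_{uv}/4$, and keep it if it meets no other selected pair. This gives a matching that contains $uv$ with probability at least $w_{uv}/8$. Apply the first case and take expectations.
\end{proof}

In particular, $M>0$. Let $\tau$ be the smallest size of a vertex set that meets more than $m/2$ edges.

\begin{lemma}\label{lem:tau}
We have $\tau M=\Omega(m)$. If $H$ is linear, then also $M+\tau^2=\Omega(m)$.
\end{lemma}

\begin{proof}
Let $X$ be such a set of size $\tau$, and let $m_2$ count the edges with at least two vertices in $X$. Put $x=-1$ on $X$ and $x=t\in(0,1)$ elsewhere. An edge contributes $O(t^2)$ if it avoids $X$, it contributes $(k-1)|c_2|t+O(t^2)$ if it has exactly one vertex in $X$, and it contributes $O(1)$ otherwise. Thus
\[
M\geq |c_2|tm/2-O(t^2m)-O(m_2),
\]
and a small constant $t$ gives $M+m_2=\Omega(m)$. Lemma \ref{lem:matching}, with weight $1/\tau$ on each pair in $X$, shows that $m_2=O(\tau M)$. If $H$ is linear, then $m_2\leq\tau^2$.
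\end{proof}

We can delete fewer than $\tau$ vertices and still keep half of the edges. The next lemma uses this freedom to control degrees and codegrees.

\begin{lemma}\label{lem:regular}
There are disjoint sets $V_1,\dots,V_\ell\subseteq V$ such that the array $T(e)=d(\{e_1,\dots,e_\ell\})$, indexed by $e\in V_1\times\dots\times V_\ell$, has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{p:mass} It has at most $km$ nonzero entries, and $N:=\sum_e T(e)^2=\Omega(m)$.
\item\label{p:codeg} The sum of $T(e)$ over the tuples with any two prescribed coordinates is at most $D$, where $D=O(M/\tau)$.
\item\label{p:deg} The sum of $T(e)^2$ over the tuples with any one prescribed coordinate is at most $\Delta$, where $\Delta=O(N^2/(m\tau))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal matching of pairs with $d(uv)>CM/\tau$. For a large constant $C$, it covers fewer than $\tau/2$ vertices by Lemma \ref{lem:matching}. Let $U_0$ be the set of uncovered vertices.

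Given $U_j$, let $N_j$ be the sum of $d(S)^2$ over its $\ell$-subsets $S$. Obtain $U_{j+1}$ by deleting a vertex that decreases this sum the most, and let $\Delta_j=N_j-N_{j+1}$. Put $s=\lfloor\tau/2\rfloor$. For $j\leq s$, the set $U_j$ omits fewer than $\tau$ vertices, so it contains at least $m/2$ edges and $N_j\geq m/2$. Therefore
\[
\sum_{j=0}^{s}\frac{\Delta_j}{N_j^2}\leq\sum_{j=0}^{s-1}\Big(\frac1{N_{j+1}}-\frac1{N_j}\Big)+\frac1{N_s}\leq\frac4m,
\]
and some $j\leq s$ has $\Delta_j\leq 8N_j^2/(m\tau)$. By averaging, some partition of this $U_j$ into $V_1,\dots,V_\ell$ has $N\geq \ell!\,\ell^{-\ell}N_j$. As an edge has at most $k$ subsets of size $\ell$, the three properties hold with $D=kCM/\tau$ and $\Delta=\Delta_j$.
\end{proof}

Fix $V_1,\dots,V_\ell$, $T$, $N$, $D$ and $\Delta$ as in this lemma. We remain free to reorder the parts. Our last preliminary is a matrix form of the classical fourth moment method (see \cite{Berger}).

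\begin{lemma}\label{lem:holder}
Random matrices $B$ and $B'$ of the same shape satisfy
\[
\big(\E\langle B,B'\rangle\big)^2\leq \E\|B\|_1\cdot\big(\E\|B\|_2^2\big)^{1/2}\big(\E\|B'\|_4^4\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
H\"older's inequality, first for matrices \cite[Section IV.2]{Bhatia} and then for sequences, gives
\[
|\langle B,B'\rangle|\leq\|B\|_{4/3}\|B'\|_4\leq\|B\|_1^{1/2}\|B\|_2^{1/2}\|B'\|_4.
\]
Take expectations and apply it once more, with exponents $2,4,4$.
\end{proof}

\section{An energy bound for $r$-cuts in hypergraphs}\label{sec:energy}

For a real array $W$ on $V_1\times\dots\times V_\ell$ and a vector $y$, define the $V_1\times V_2$ matrix $B_W(y)$ by
\[
B_W(y)_{uv}=\sum_{e:\ e_1=u,\ e_2=v}W(e)\,y_{e_3}\cdots y_{e_\ell}.
\]
This section proves the following bound. For Theorems \ref{thm:main} and \ref{thm:linear} we apply it only to independent uniform signs, for which $\E F(y)=0$.

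\begin{theorem}[Energy bound]\label{thm:energy}
Let $y\in[-1,1]^V$ be a random vector supported on $V_3\cup\dots\cup V_\ell$, whose distribution is unchanged when it is negated on any one $V_i$. Then
\[
\E\|B_T(y)\|_1=O\big(M+|\E F(y)|\big).
\]
\end{theorem}

Goemans and Williamson \cite{GW} round a Gaussian vector by taking signs, and Feige and Langberg \cite{FL} allow other bounded functions. We use the sine, whose moments are explicit. Put $\gamma=\exp(-1)$.

\begin{lemma}\label{lem:sine}
Let $\xi$ be a centred Gaussian vector with covariance $\Id+K$, where $K$ has zero diagonal, and let $x_u=\sin\xi_u$. Let $1\leq|S|\leq k$. Up to an error $O(\sum_{uv\subseteq S}K_{uv}^2)$, the moment $\E x^S$ equals $\gamma K_{uv}$ if $S=\{u,v\}$, and equals $0$ if $|S|\neq 2$.
\end{lemma}

\begin{proof}
Let $\delta_u$ be independent uniform signs, so that $\sin\xi_u=-\mathrm{i}\,\E_\delta[\delta_u\exp(\mathrm{i}\delta_u\xi_u)]$. The formula for the Gaussian characteristic function gives
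\[
\E x^S=(-\mathrm{i})^{|S|}\gamma^{|S|/2}\,\E_\delta\big[\delta^S\exp(-Z)\big],\qquad\text{where } Z=\sum_{uv\subseteq S}\delta_u\delta_vK_{uv}.
\]
As $|K_{uv}|\leq1$, we have $\exp(-Z)=1-Z+O(\sum_{uv\subseteq S}K_{uv}^2)$. Finally, $\E_\delta[\delta^S(1-Z)]$ equals $-K_{uv}$ if $S=\{u,v\}$, and vanishes if $|S|\neq2$.
\end{proof}

When we apply this lemma to the monomials of $F$, the errors add up to
\begin{equation}\label{eq:error}
O\Big(\sum_{uv}d(uv)K_{uv}^2\Big)=O\Big(M\max_u\sum_vK_{uv}^2\Big).
\end{equation}
Here we used $\sum_{S\supseteq uv}d(S)=2^{k-2}d(uv)$ and then Lemma \ref{lem:matching}.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $A$ be obtained from $B=B_T(y)$ by replacing each nonzero singular value by $1$. Then $\|A\|\leq1$ and $\langle A,B\rangle=\|B\|_1$, and negating $B$ negates $A$. Define a matrix on $V_1\cup V_2$ by
\[
K=\sgn(c_\ell)\begin{pmatrix}0&A\\ A^{\top}&0\end{pmatrix}.
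\]
Since $\|K\|\leq 1$, the matrix $\Id+K$ is positive semidefinite. Given $y$, sample a centred Gaussian vector $\xi$ with this covariance. Put $x=\sin\xi$ on $V_1\cup V_2$ and $x=y$ elsewhere.

The monomials of $F$ that avoid $V_1\cup V_2$ sum to $F(y)$. To each other monomial, apply Lemma \ref{lem:sine} in the variables from $V_1\cup V_2$, conditionally on $y$. The rows of $K$ have length at most $1$, so the total error \eqref{eq:error} is $O(M)$. The main terms are
\[
\gamma\, c_{|S|}\,d(S)\,\E\big[K_{uv}\,y^R\big],\qquad S=\{u,v\}\cup R,\quad u\in V_1,\ v\in V_2,\ R\subseteq V_3\cup\dots\cup V_\ell.
\]
If $R$ misses some $V_i$ with $i\geq 3$, then negating $y$ on $V_i$ negates $K$ and fixes $y^R$, so the term vanishes. As $|S|\leq\ell$, only the sets $S$ with exactly one vertex in each part remain. Hence
\[
M\geq\E F(x)=\E F(y)+\gamma|c_\ell|\,\E\langle A,B\rangle+O(M),
\]
which proves the theorem.
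\end{proof}

\section{The fourth moment and linear hypergraphs}\label{sec:fourth}

Theorems \ref{thm:main} and \ref{thm:linear} will both be deduced from the next result.

\begin{theorem}\label{thm:key}
Let $\Lambda\geq1$, and let $\cE\subseteq V_1\times\dots\times V_\ell$ satisfy $\sum_{e\in\cE}T(e)^2=\Omega(N)$. Suppose that, for $i=1$ and for $i=2$, prescribing all coordinates but the $i$th leaves at most $\Lambda$ members of $\cE$. Then $M^2=\Omega(m\tau/\Lambda)$.
\end{theorem}

\begin{proof}
Let $y$ consist of independent uniform signs on $V_3\cup\dots\cup V_\ell$ and zeros elsewhere. Let $W$ equal $T$ on $\cE$ and $0$ elsewhere, and put $B=B_T(y)$ and $B'=B_W(y)$. Theorem \ref{thm:energy} and the orthogonality of distinct monomials give
\[
\E\|B\|_1=O(M),\qquad \E\|B\|_2^2=N,\qquad \E\langle B,B'\rangle=\Omega(N).
\]

We claim that $\E\|B'\|_4^4=O(N(\Lambda\Delta+D^2))$. Expand
\[
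\|B'\|_4^4=\sum_{u,u',v,v'}B'_{uv}B'_{uv'}B'_{u'v'}B'_{u'v}
\]
as a sum over quadruples $(e,f,g,h)\in\cE^4$. A term has nonzero expectation only if the four tuples pair up in every coordinate. This means that there is a partition $[\ell]=I\cup J\cup L$, with $1\in I$ and $2\in J$, such that
\begin{equation}\label{eq:pattern}
e=f,\ g=h\ \text{ on }I,\qquad e=h,\ f=g\ \text{ on }J,\qquad e=g,\ f=h\ \text{ on }L.
\end{equation}
Fix one of these $3^{\ell-2}$ partitions, and let $\Sigma$ be the sum of $T(e)T(f)T(g)T(h)$ over the quadruples in $\cE^4$ satisfying \eqref{eq:pattern}. This set of quadruples is invariant under $(e,f,g,h)\mapsto(g,h,e,f)$, and $g$ is determined by $e,f,h$. The sums below run over the same set.

If $|I|,|J|\geq2$, then the AM--GM inequality and the invariance give $\Sigma\leq\sum T(e)^2T(f)T(h)$. Each of $f$ and $h$ agrees with $e$ in two specified coordinates, so $\Sigma\leq ND^2$ by Lemma \ref{lem:regular}\ref{p:codeg}.

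If $I=\{1\}$, then in the same way $\Sigma\leq\sum T(e)^2T(f)^2$. Here $f_1=e_1$, and $e,f$ determine all coordinates of $h$ but the first. So $\Sigma\leq N\Delta\Lambda$ by Lemma \ref{lem:regular}\ref{p:deg}. The case $J=\{2\}$ is the same with $f$ and $h$ exchanged. This proves the claim.

Lemma \ref{lem:holder} now gives
\begin{equation}\label{eq:final}
N^2=O\big(M^2(\Lambda\Delta+D^2)\big).
\end{equation}
Put $\rho=M^2/(m\tau)$. Dividing by $N^2$ and inserting the bounds of Lemma \ref{lem:regular}, we get $1=O(\Lambda\rho+\rho^2)$. Hence $\rho=\Omega(1/\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Any $\ell-1\geq2$ vertices lie in at most one edge. So Theorem \ref{thm:key} applies to the support of $T$ with $\Lambda=k$, and $M^2=\Omega(m\tau)$. By Lemma \ref{lem:tau}, either $M=\Omega(m)$ or $\tau=\Omega(m^{1/2})$. In both cases $M=\Omega(m^{3/4})$.
\end{proof}

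\section{General hypergraphs}\label{sec:general}

For Theorem \ref{thm:main} it remains to find a set $\cE$ with small $\Lambda$. Let $q=\lfloor\ell/2\rfloor$. For $i\in[q]$, an \emph{$i$-fibre} is a set of tuples obtained by prescribing all coordinates outside $\{2i-1,2i\}$.

\begin{lemma}\label{lem:peel}
Let $\Lambda\geq 1$. Every set of at most $\Lambda^q$ tuples has a partition $\cE_1\cup\dots\cup\cE_q$ in which each $\cE_i$ has at most $\Lambda$ members in every $i$-fibre.
\end{lemma}

\begin{proof}
While some $i$-fibre, for some $i$, contains between $1$ and $\Lambda$ of the remaining tuples, move these tuples to $\cE_i$. No fibre is used twice, so it suffices to show that the set $\mathcal R$ left at the end is empty. For $e\in\mathcal R$, let $n_i(e)$ count the members of $\mathcal R$ that agree with $e$ outside the first $2i$ coordinates. Then $n_0(e)=1$ and $n_i(e)\geq\sum_f n_{i-1}(f)$, where $f$ runs over the more than $\Lambda$ members of $\mathcal R$ in the $i$-fibre of $e$. So $n_q(e)>\Lambda^q$, which is impossible.
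\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:peel} to the support of $T$ with $\Lambda=(km)^{1/q}$. Some $\cE_i$ satisfies $\sum_{e\in\cE_i}T(e)^2\geq N/q$. After reordering the parts we may assume that $i=1$, and then Theorem \ref{thm:key} applies to $\cE_1$. Together with Lemma \ref{lem:tau}, it gives
\[
M^3=\Omega(m\tau M/\Lambda)=\Omega(m^{2-1/q}).
\]
Since $q\geq(k-2)/2$, this proves \eqref{eq:explicit}, and hence the theorem.
\end{proof}

\section{Uniformity at least seven: tight lower bound}\label{sec:exact}

To prove Theorem \ref{thm:exact}, we obtain $W$ from $T$ by orthogonal projections instead of by discarding entries. When the analogue of $\Lambda$ is large, we correlate the coordinates of $y$, and this gains more than it costs.

For $I\subseteq[\ell]$, let $W_I$ be the array $W$ viewed as a matrix, with rows indexed by the coordinates in $I$ and columns by the others. Bounding moments in terms of these \emph{flattenings} is standard (see \cite{BLNH}), and we need only the following case.

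\begin{lemma}\label{lem:flat}
If $z$ has independent standard Gaussian coordinates, then
\[
\E\|B_W(z)\|_4^4\leq 3^{\ell-2}\,\langle W,W\rangle\max_{I:\ 1\in I,\ 2\notin I}\|W_I\|^2.
\]
\end{lemma}

\begin{proof}
The expected product of four coordinates of $z$ is the number of ways to split the four factors into two pairs with equal indices. So the left side is the sum, over the partitions $(I,J,L)$, of $\sum W(e)W(f)W(g)W(h)$ over all quadruples satisfying \eqref{eq:pattern}. Fix a partition and let $\Gamma=W_I^{\top}W_I$. Summing first over the coordinates in $I$ gives $\sum\Gamma_{(b,c),(b',c')}\Gamma_{(b',c),(b,c')}$, where $b,b'$ are tuples on $J$ and $c,c'$ are tuples on $L$. By Cauchy--Schwarz this is at most $\|\Gamma\|_2^2\leq\|W_I\|^2\langle W,W\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Since $k\geq7$, we have $\ell\geq6$.

\emph{Choosing $W$.}
The matrix $G_i=T_{\{i\}}T_{\{i\}}^{\top}$ is positive semidefinite, with diagonal entries at most $\Delta$. Expand $T$ in the tensor product of orthonormal eigenbases of $G_1,\dots,G_\ell$, as in \cite{HOSVD}. Each basis tensor comes with eigenvalues $\mu_1,\dots,\mu_\ell$. Classify it by the indices of the two smallest, breaking ties arbitrarily, and by the least $\Lambda\in\{1,2,4,\dots\}$ such that both are at most $\Lambda\Delta$. The sum of $\Lambda^{-1/3}$ over powers of two converges. Hence in some class the squared coefficients of $T$ sum to $\Omega(\Lambda^{-1/3}N)$. Reorder the parts so that its indices are $1$ and $2$.

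For $i\leq2$, let $P_i$ be the orthogonal projection onto the eigenspaces of $G_i$ with eigenvalue at most $\Lambda\Delta$. For $i\geq3$, use the eigenvalues greater than $\Lambda\Delta/2$, except that $P_i=\Id$ if $\Lambda=1$. The array $W=(P_1\otimes\dots\otimes P_\ell)T$ retains the chosen class, so
\[
\langle T,W\rangle=\langle W,W\rangle=\eta N,\qquad\text{where }\eta=\Omega(\Lambda^{-1/3}).
\]
For $i\leq2$ we have $\|W_{\{i\}}\|^2\leq\|P_iG_iP_i\|\leq\Lambda\Delta$, and $W_{[\ell]\setminus\{2\}}$ is the transpose of $W_{\{2\}}$. If $2\leq|I|\leq\ell-2$, then $T_I$ is nonnegative with row and column sums at most $D$, so $\|W_I\|\leq\|T_I\|\leq D$. Let $z$ be a standard Gaussian vector on $V_3\cup\dots\cup V_\ell$ and put $B'=B_W(z)$. Lemma \ref{lem:flat} gives
\begin{equation}\label{eq:a}
\E\|B'\|_4^4=O\big(\eta N\Lambda(\Delta+D^2)\big).
\end{equation}

\emph{Choosing $y$.}
Let $P$ be the block diagonal matrix with blocks $P_3,\dots,P_\ell$. The diagonal entries of $\Lambda P/2$ are at most $1$. This is clear if $\Lambda=1$, and otherwise it holds because $G_i/\Delta-\Lambda P_i/2$ is positive semidefinite. Obtain $\xi$ from $\sqrt{\Lambda/2}\,Pz$ by adding an independent centred Gaussian to each coordinate to bring its variance up to $1$. The covariance of $\xi$ is $\Id+K$, where $K$ is the off-diagonal part of $\Lambda P/2$. Thus
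\[
\|K\|\leq\Lambda\qquad\text{and}\qquad\sum_vK_{uv}^2\leq(\Lambda/2)^2P_{uu}\leq\Lambda\quad\text{for all }u.
\]
Put $y=\sin\xi$ on $V_3\cup\dots\cup V_\ell$ and $y=0$ elsewhere, and let $B=B_T(y)$.

Write $Q=\gamma c_2\sum_{uv}d(uv)K_{uv}$. By Lemma \ref{lem:sine} and \eqref{eq:error}, we have $\E F(y)=Q+O(\Lambda M)$. The same calculation with the covariances $\Id\pm K/\Lambda$ gives $M\geq\pm Q/\Lambda-O(M)$. Hence $|\E F(y)|=O(\Lambda M)$. The blocks of $y$ are independent and symmetric, so Theorem \ref{thm:energy} yields
\begin{equation}\label{eq:b}
\E\|B\|_1=O(\Lambda M).
\end{equation}

\emph{The second moments.}
By Lemma \ref{lem:sine}, the symmetric matrix $\E[yy^{\top}]-\gamma K$ on $V_3\cup\dots\cup V_\ell$ has absolute row sums $O(\Lambda)$. So $\|\E[yy^{\top}]\|=O(\Lambda)$. Gaussian integration by parts gives
\[
\E[y_uz_v]=\E[\cos\xi_u]\,\E[\xi_uz_v]=\sqrt{\gamma\Lambda/2}\,P_{uv}.
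\]
The restrictions of $(y,z)$ to different parts are independent. Taking tensor products of the blocks of these two moment matrices therefore gives
\begin{equation}\label{eq:c}
\E\|B\|_2^2=O(\Lambda^{\ell-2}N),\qquad \E\langle B,B'\rangle=(\gamma\Lambda/2)^{(\ell-2)/2}\,\eta N.
\end{equation}

Insert \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} into Lemma \ref{lem:holder}. After squaring and cancelling, we obtain
\[
\Lambda^{\ell-5}\eta^3N^2=O\big(M^2(\Delta+D^2)\big).
\]
Since $\ell\geq6$, we have $\Lambda^{\ell-5}\eta^3=\Omega(1)$. So \eqref{eq:final} holds with $1$ in place of $\Lambda$, and as before $M^2=\Omega(m\tau)$. Lemma \ref{lem:tau} now gives $M^3=\Omega(m^2)$.
\end{proof}

\section{Concluding remarks}

\subsection*{Multiple edges}
We never used that the edges of $H$ are distinct, so \eqref{eq:explicit} and Theorem \ref{thm:exact} also hold for multihypergraphs.

\subsection*{Small uniformity}
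We have not settled Conjecture \ref{conj} for $k\leq6$. By Lemma \ref{lem:tau}, it would suffice to prove $\surp_r(H)=\Omega(\sqrt{m\tau})$ whenever $k\geq4$ or $r\geq3$. The proofs above establish this inequality for linear hypergraphs and for all hypergraphs of uniformity at least seven.

\end{document}
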